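\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\bgam}{\boldsymbol{\gamma}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
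\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\md}[1]{\,(\mathrm{mod}\ #1)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Pairs of quadratic forms and theta sums]{Pairs of diagonal quadratic forms and theta sums in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Browning and Munshi counted the integer zeros of certain pairs of diagonal quadratic forms in $8$ variables, with a power saving in the error term. We give a short proof of their theorem from the classical circle method and Weil's bound for Kloosterman sums, and raise the exponent saved from $\frac1{160}$ to $\frac18$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\al,\al',\be,\be',\be''$ be non-zero integers with $\al\be'\neq\al'\be$. We group six variables into pairs, writing $\x=(\z_1,\z_2,\z_3)$ and $|(x,y)|^2=x^2+y^2$, and we put
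\[
Q_1(\x)=\al|\z_1|^2+\al'|\z_2|^2,\qquad
Q_2(\x)=\be|\z_1|^2+\be'|\z_2|^2+\be''|\z_3|^2.
\]
With a fourth pair of variables $\z_4$, the forms
\[
F_1=Q_1(\x)-|\z_4|^2,\qquad F_2=Q_2(\x)
\]
cut out a variety $X\subset\PP^7$. Write $r(n)=\#\{\z\in\ZZ^2:|\z|^2=n\}$. Given a smooth function $W:\RR^6\to\RR_{\geq0}$ of compact support, we are interested in
\[
S(B)=\sum_{\substack{\x\in\ZZ^6,\ Q_2(\x)=0\\ 2\nmid Q_1(\x)}}r(Q_1(\x))\,W\left(\frac{\x}{B}\right).
\]

Browning and Munshi \cite{BM2} proved an asymptotic formula for $S(B)$ with error term $O(B^{4-\delta})$, for any $\delta<\frac1{160}$, assuming that $Q_1\gg1$ and $\nabla Q_1\gg1$ on the support of $W$. Their proof builds on their earlier paper \cite{BM1} and on Heath-Brown's form of the $\delta$-method \cite{HB}. It requires a prime power analysis of two families of six-dimensional exponential sums, a division of the dual vectors into four types, and cancellation between different divisors of $Q_1(\x)$, which comes from bounds for Dirichlet $L$-functions. Our purpose is to give a proof that uses none of this.

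\begin{theorem}\label{t:main}
For any $\delta<\frac18$ we have
\[
S(B)=\mathfrak{c}B^4+O(B^{4-\delta}),
\]
where $\mathfrak{c}=\sigma_\infty\prod_p\sigma_p$ is the absolutely convergent product of local densities, and the implied constant depends on $\delta$, $W$ and the coefficients. We have $\mathfrak{c}>0$ provided that the system $F_1=F_2=0$ has
\begin{enumerate}
\item[(i)] a non-zero solution over $\QQ_p$, for each odd prime $p$;
\item[(ii)] a solution over $\ZZ_2$ with $Q_1(\x)$ odd; and
\item[(iii)] a real solution with $W(\x)>0$ and $Q_1(\x)>0$.
\end{enumerate}
\end{theorem}

If one of these conditions fails, then plainly $S(B)=0$ for all $B$. In \cite{BM2} the local hypothesis is worded as the existence of points on $X$ over $\RR$ and every $\QQ_p$. At $2$ and at infinity it has to be understood in the sense of (ii) and (iii). For example, the coefficients $(2,2,1,-1,1)$ give a variety with the rational point $(1,0,1,0,0,0,2,0)$, although $Q_1$ is always even.

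Eight variables lie on the square-root barrier for a pair of quadratic forms, one below the range of Cook's work \cite{Cook} on diagonal pairs. Leung and Pandey \cite{LP} have recently reached a different system of this size, using the two-dimensional $\delta$-method of Li, Rydin Myerson and Vishe \cite{LRV} and Rankin--Selberg theory. The only result we need beyond classical tools is Weil's bound for Kloosterman sums to prime moduli.

The idea is as follows. Opening $r(Q_1(\x))$ imposes a congruence $d\mid Q_1(\x)$, with $d\ll B$. Once $|\z_3|^2$ is fixed modulo $d$, the classes of $|\z_1|^2$ and $|\z_2|^2$ are essentially determined, and we are left with a single linear equation in three unknowns. It therefore suffices to show that, for most classes $c\md d$, the sum of $e(t|\z|^2)$ over $|\z|^2\equiv c\md d$ is small for \emph{all} $t$ in the minor arcs. This is Lemma \ref{l:key}. For $d$ of size $B$, treating each class separately just fails to give a saving. However, there are then about $B$ classes, and only about $B^{1/2}$ denominators are needed to approximate the worst $t$ for each of them. After Poisson summation, classes that share a denominator test one and the same sequence against nearly orthogonal Kloosterman sums. Few of these correlations can be large.

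From \cite{BM1,BM2} we retain the opening of $r$ by the hyperbola method, and the observation that the congruence modulo $d$ allows denominators of size $B/\sqrt d$. The orthogonality argument is the large values method of Hal\'asz and Montgomery \cite{Mont}, in the form familiar from the P\'olya--Vinogradov treatment of bilinear sums (see \cite{FKM}). The closest estimates that we know are those of Kerr and Shparlinski \cite{KS} and of Kerr, Shparlinski, Wu and Xi \cite{KSWX}, who apply bilinear forms in Kloosterman sums to the divisor function in families of progressions. Here each progression also carries its own additive twist. Analogues of Lemma \ref{l:key} for divisor functions in short intervals are studied in \cite{MRSTT}.

\medskip

Theorem \ref{t:main} applies to linear correlations of $r$. Let $L_i(x,y)=a_ix+b_iy$, for $1\leq i\leq4$, be integral forms with $(a_i,b_i)\equiv(1,0)\md4$. Assume that $\Delta_{i,j}=a_ib_j-a_jb_i$ is non-zero for $i\neq j$, and that $\Delta_{1,2}=1$. For a smooth function $\omega:\RR^2\to\RR_{\geq0}$ of compact support, put
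\[
T_\omega(B)=\sum_{\substack{(x,y)\in\ZZ^2\\2\nmid x}}\omega\left(\frac xB,\frac yB\right)\prod_{i=1}^4r(L_i(x,y)).
\]
With a sharp cut-off, such sums were evaluated by Heath-Brown \cite{HB03} and by de la Bret\`eche and Browning \cite{BB}, who save a power of $\log B$. Matthiesen \cite{Mat} handles much more general systems, without a rate.

Following \cite{BM2}, take $(\al,\al',\be,\be',\be'')=(-\Delta_{2,4},\Delta_{1,4},\Delta_{2,3},-\Delta_{1,3},1)$, so that $\al\be'-\al'\be=\Delta_{3,4}$. The equations $F_1=F_2=0$ then say exactly that $|\z_i|^2=L_i(x,y)$ for all $i$, where $(x,y)$ is determined by the cases $i=1,2$. Let $W(\x)$ be $\omega(x,y)$ times a smooth compactly supported function of $|\z_3|^2$ that equals $1$ on $L_3(\operatorname{supp}\omega)$. Then $T_\omega(B)=S(B^{1/2})$, and we obtain the following result. In \cite{BM2} it is proved for special $\omega$ and $\delta<\frac1{320}$.

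\begin{theorem}
There is a constant $\mathfrak{c}'$ such that $T_\omega(B)=\mathfrak{c}'B^2+O(B^{2-\delta})$ for any $\delta<\frac1{16}$.
\end{theorem}

\section{Preliminaries}\label{s:prelim}

In this section we collect standard facts about theta sums, state the main lemma, and deduce Theorem \ref{t:main} from it.

We assume that $B$ is large, and we let the value of $\ve>0$ change from line to line. We write $e(t)=e^{2\pi it}$ and $e_K(t)=e(t/K)$, and $\|t\|$ for the distance from $t$ to $\ZZ$. The non-principal character modulo $4$ is $\chi$ and the divisor function is $\tau$. A star restricts a sum to invertible classes, and $\overline{x}$ is the inverse of $x$ to the relevant modulus. We write $d_0$ for the largest square-full divisor of $d$.

By a \emph{weight} we mean a smooth function $w:\RR^2\to\CC$ supported in a disc of bounded radius about $\0$. Implied constants may depend on this radius, on $\ve$ and on the coefficients. They depend on each weight only through a factor $\|w\|_{C^j}$, with $j$ depending on $\ve$ at most. Put
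\[
\theta_w(t)=\sum_{\z\in\ZZ^2}w\left(\frac{\z}{B}\right)e(t|\z|^2),\qquad
I_w(\gamma,\bxi)=\int_{\RR^2}w(\y)e(\gamma|\y|^2-\bxi.\y)\dd\y,
\]
and $I_w(\gamma)=I_w(\gamma,\0)$. For any fixed $j\geq0$ we have
\begin{equation}\label{eq:I}
I_w(\gamma,\bxi)\ll\frac1{1+|\gamma|},\qquad
I_w(\gamma,\bxi)\ll\left(\frac{1+|\gamma|}{|\bxi|}\right)^j.
\end{equation}
The first bound holds because the Fourier transform of $e(\gamma|\y|^2)$ has constant modulus $1/(2|\gamma|)$, and the second follows from integration by parts.

For $(A,K)=1$ and $\m\in\ZZ^2$, let
\[
G(A,\m;K)=\sum_{\z\md K}e_K(A|\z|^2+\m.\z),\qquad g(A/K)=K^{-2}G(A,\0;K).
\]
Gauss's evaluation of the quadratic Gauss sum states that $G(A,\0;K)$ equals $\chi(K)K$, $0$ or $2Ke(A/4)$, according as $K$ is odd, $2\,\|\,K$ or $4\mid K$. In particular $|g(A/K)|\leq2/K$. Define
\[
E_w(A/K,\lambda)=\theta_w(A/K+\lambda)-B^2g(A/K)I_w(B^2\lambda).
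\]
The next result is a form of Voronoi summation.

\begin{lemma}\label{l:poisson}
Suppose that $Y=K(1+B^2|\lambda|)\leq B^2$. There is a sequence $(b_n)$, supported on four intervals of length at most $(Y/B)^2B^\ve$, such that
\[
E_w(A/K,\lambda)=\sum_nb_ne_K(-n\overline{A})+O(B^{-10})
\]
for every $A$ coprime to $K$. It does not depend on $A$, and it satisfies
\[
\sum_n|b_n|\ll YB^\ve,\qquad\sum_n|b_n|^2\ll B^{2+\ve}.
\]
\end{lemma}

\begin{proof}
Poisson summation gives
\[
E_w(A/K,\lambda)=\frac{B^2}{K^2}\sum_{\m\neq\0}G(A,\m;K)\,I_w\left(B^2\lambda,\frac{B\m}K\right).
\]
By the second bound in \eqref{eq:I}, the terms with $|\m|>YB^{\ve/2-1}$ contribute $O(B^{-10})$.

Write $\m=2\m'+\bnu$ with $\bnu\in\{0,1\}^2$, and put $x=\overline{A}$. Replacing $\z$ by $x(\z-\m')$ gives
\[
G(A,\m;K)=e_K\left(-x\lfloor|\m|^2/4\rfloor\right)\sum_{\z\md K}e_K\left(x(|\z|^2+\bnu.\z)\right).
\]
By completing the square and using Gauss's evaluation, the last sum equals
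\[
\begin{cases}
\chi(K)Ke_K(-\overline{4}|\bnu|^2x),&\text{if $K$ is odd},\\
2\chi(K/2)Ke_{K/2}(-\overline{4}x),&\text{if $2\,\|\,K$ and $\bnu=(1,1)$},\\
2Ke(x/4),&\text{if $4\mid K$ and $\bnu=\0$}.
\end{cases}
\]
In the remaining cases it vanishes, since shifting a suitable coordinate by $K/2$ changes its sign. Thus $G(A,\m;K)=\kappa Ke_K(-n\overline{A})$ with $n=\lfloor|\m|^2/4\rfloor+s$, where $|\kappa|\leq2$, and where $\kappa$ and the integer $s$ depend only on $K$ and $\bnu$.

We obtain $b_n$ by collecting the terms with a given $n$. There are $O(Y^2B^{\ve-2})$ vectors $\m\neq\0$ in all, each has coefficient $O(B^2/Y)$ by \eqref{eq:I}, and each $n$ arises $O(B^\ve)$ times. The lemma follows.
\end{proof}

We describe major and minor arcs by means of the even, $1$-periodic function
\[
H(t)=\min_{K\geq1}\left(K+B^2\|Kt\|\right).
\]
This is the least value of $K(1+B^2|\lambda|)$ over all representations $t=A/K+\lambda$. Clearly $H(jt)\leq|j|H(t)$ and $H(t)\leq|j|H(jt)$ for integers $j\neq0$, and $H(t+\frac12)\asymp H(t)$. Moreover
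\begin{equation}\label{eq:meas}
\operatorname{meas}\{t\in[0,1]:H(t)\leq Y\}\leq2Y^2/B^2.
\end{equation}
Dirichlet's approximation theorem gives $H(t)\leq2B$, and so Lemma \ref{l:poisson} implies that
\begin{equation}\label{eq:weyl}
\theta_w(t)\ll B^{2+\ve}/H(t).
\end{equation}

For a $1$-periodic function $f$, put
\[
f(t;c,d)=\frac1d\sum_{j\md d}e_d(-cj)f\left(t+\frac jd\right),
\]
so that
\begin{equation}\label{eq:invert}
f\left(t+\frac jd\right)=\sum_{c\md d}e_d(cj)f(t;c,d).
\end{equation}
Thus $\theta_w(t;c,d)$ is the part of $\theta_w(t)$ with $|\z|^2\equiv c\md d$. For $d\ll B$, Parseval's identity and the divisor bound give
\begin{equation}\label{eq:L2}
\int_0^1|\theta_w(t;c,d)|^2\dd t\ll B^{2+\ve}/d.
\end{equation}

From now on $P=B^{1/8}$. Let $\theta_w^\flat(t)=\theta_w(t)$ if $H(t)>P$, and $\theta^\flat_w(t)=0$ otherwise. Our main estimate concerns
\[
\cR_d(w)=\sum_{c\md d}\ \sup_{t\in\RR}|\theta_w^\flat(t;c,d)|.
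\]
It saves a power of $B$ over $B^2$, which is the trivial bound for the same sum formed with $\theta_w$.

\begin{lemma}\label{l:key}
For odd $d\ll B$ we have $\cR_d(w)\ll d_0^{1/4}B^{15/8+\ve}$.
\end{lemma}

We postpone the proof to \S\ref{s:R} and turn to Theorem \ref{t:main}. Suppose first that $W(\x)=w_1(\z_1)w_2(\z_2)w_3(\z_3)$, for weights supported in $|\y|\leq R$. Fix a smooth compactly supported function $V\geq0$ that equals $1$ on $[0,(|\al|+|\al'|)R^2+1]$, and let $w_4(\y)=V(|\y|^2)$. Put $\theta_i=\theta_{w_i}$ for $i\leq3$, and
\[
\theta_4(t)=\sum_{2\nmid n}r(n)V\left(\frac n{B^2}\right)e(nt)=\frac{\theta_{w_4}(t)-\theta_{w_4}(t+\frac12)}2.
\]
Note that $\theta_4$ also satisfies \eqref{eq:weyl}. We have $uF_1+vF_2=\sum_i\ell_i(u,v)|\z_i|^2$, where
\[
\ell_1=\al u+\be v,\qquad\ell_2=\al'u+\be'v,\qquad\ell_3=\be''v,\qquad\ell_4=-u.
\]
The determinant of any two of these forms divides $\Delta=\al\al'\be\be'\be''(\al\be'-\al'\be)\neq0$. By orthogonality,
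\[
S(B)=\int_0^1\!\!\int_0^1\prod_{i=1}^4\theta_i(\ell_i(u,v))\dd u\dd v=S_1+S_2+S_3.
\]
Here $S_1$ is the contribution from $H(\be''v)>P$. The rest is divided between $S_2$, where $H(u)>P^2$, and $S_3$, where $H(u)\leq P^2$.

\medskip\noindent\emph{The integral $S_1$.}
For $n\geq1$ we have $r(n)=4\sum_{dm=n}\chi(d)$. Labelling the smaller factor $d$, we obtain
\[
\theta_4(t)=\sum_{\substack{d\ll B\\2\nmid d}}\phi_d(dt),\qquad
\phi_d(t)=4\sum_{\substack{m\geq d\\2\nmid m}}(\chi(d)+\chi(m))V\left(\frac{dm}{B^2}\right)e(mt),
\]
where the term $m=d$ is halved. Splitting $m$ into classes modulo $4$ and summing by parts gives $\phi_d(t)\ll\min\{B^2,\|4t\|^{-1}\}$. Hence $\int_0^1|\phi_d(t)|\dd t\ll\log B$.

Write $(f_1,f_2,f_3)=(\theta_1,\theta_2,\theta_{w_3}^\flat)$. The function $\phi_d(-du)$ is unchanged when $(u,v)$ is translated by $(j_1/d,j_2/d)$. Averaging over these translations and using \eqref{eq:invert}, we find that
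\[
S_1=\sum_{\substack{d\ll B\\2\nmid d}}\int_0^1\phi_d(-du)\sum_{c_1,c_2,c_3}\int_0^1\prod_{i=1}^3f_i(\ell_i(u,v);c_i,d)\dd v\dd u,
\]
where the inner sum is over the solutions of
\[
\al c_1+\al'c_2\equiv\be c_1+\be'c_2+\be''c_3\equiv0\md d.
\]
Each $c_3$ occurs in at most $|\al\be'-\al'\be|$ solutions. We bound the factor with $i=3$ by its supremum, and apply Cauchy's inequality in $v$ and \eqref{eq:L2} to the other two. Lemma \ref{l:key} then yields
\[
S_1\ll B^{2+\ve}\sum_{\substack{d\ll B\\2\nmid d}}\frac{\cR_d(w_3)}d\ll B^{31/8+\ve}\sum_{d\ll B}\frac{d_0^{1/4}}d\ll B^{31/8+\ve},
\]
since the sum of $d_0^{-3/4}$ over square-full integers $d_0$ converges.

\medskip\noindent\emph{The integral $S_2$.}
Here $\theta_4(-u)\ll B^{2+\ve}/P^2$. For each $v$, the integral of $|\theta_1(\ell_1)\theta_2(\ell_2)|$ over $u$ is $O(B^{2+\ve})$, by \eqref{eq:L2} with $d=1$. Finally, \eqref{eq:meas}, \eqref{eq:weyl} and a dyadic dissection show that the integral of $|\theta_3(\be''v)|$ over $H(\be''v)\leq P$ is $O(PB^\ve)$. Thus $S_2\ll B^{4+\ve}/P=B^{31/8+\ve}$.

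\medskip\noindent\emph{The integral $S_3$.}
The domain of integration has measure $O(P^6/B^4)$, by \eqref{eq:meas}. Each of its points can be written as $\brho+\blam$, where $\brho\in(\QQ/\ZZ)^2$ has order $K$ and $K(1+B^2|\blam|)\ll P^3$. This representation is unique, since $P^9=o(B^2)$. Conversely, the domain contains every $\brho+\blam$ with $K(1+B^2|\blam|)\leq P/|\be''|$.

Put $g_1=g_2=g_3=g$ and $g_4(\rho)=\frac12(g(\rho)-g(\rho+\frac12))$, and let
\[
\cG(\brho)=\prod_{i=1}^4g_i(\ell_i(\brho)),\qquad\cI(\bgam)=\prod_{i=1}^4I_{w_i}(\ell_i(\bgam)).
\]
By Lemma \ref{l:poisson} the integrand is $B^8\cG(\brho)\cI(B^2\blam)+O(P^3B^{6+\ve})$. The error term contributes $O(P^9B^{2+\ve})=O(B^{25/8+\ve})$. To complete the sum over $\brho$ and the integral over $\bgam=B^2\blam$, we claim that
\begin{equation}\label{eq:conv}
\int_{\RR^2}(1+|\bgam|)|\cI(\bgam)|\dd\bgam\ll1,\qquad
\sum_{\brho\text{ of order }K}|\cG(\brho)|\ll\frac{\tau(K)^4}{K^2}.
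\end{equation}

At any $\bgam$, three of the four forms satisfy $|\ell_i(\bgam)|\gg|\bgam|$. So \eqref{eq:I} gives $\cI(\bgam)\ll(1+|\bgam|)^{-3}\sum_i(1+|\ell_i(\bgam)|)^{-1}$, which proves the first bound. For the second, write $\brho=\mathbf{a}/K$ and $k_i=(\ell_i(\mathbf{a}),K)$, so that $\cG(\brho)\ll K^{-4}k_1k_2k_3k_4$. Since $(a_1,a_2,K)=1$, we have $(k_i,k_j)\mid\Delta$ for $i\neq j$. The four numbers $k_i/(k_i,\Delta)$ are therefore pairwise coprime. Each of them divides the index of the subgroup of $(\ZZ/K\ZZ)^2$ on which $k_i\mid\ell_i(\mathbf{a})$ for all $i$. Hence a given quadruple $(k_i)$ arises from $O(K^2/(k_1k_2k_3k_4))$ vectors $\mathbf{a}$, and the claim follows.

By \eqref{eq:conv}, the pairs $(\brho,\bgam)$ with $K(1+|\bgam|)>P/|\be''|$ contribute $O(P^{-1+\ve})$ to the sum and integral of $|\cG(\brho)\cI(\bgam)|$. Combining the three estimates, we obtain
\begin{equation}\label{eq:final}
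S(B)=B^4\sum_{\brho\in(\QQ/\ZZ)^2}\cG(\brho)\int_{\RR^2}\cI(\bgam)\dd\bgam+O(B^{31/8+\ve}).
\end{equation}

\medskip\noindent\emph{General $W$ and the leading constant.}
Choose a weight $w_0$ such that $\prod_{i\leq3}w_0(\z_i)=1$ on the support of $W$. Then
\[
W(\x)=\int_{\RR^6}\widehat W(\bxi)\prod_{i=1}^3w_0(\z_i)e(\bxi_i.\z_i)\dd\bxi.
\]
For these product weights, the implied constants in \eqref{eq:conv} and \eqref{eq:final} grow polynomially in $\bxi$, whereas $\widehat W$ decays rapidly. Hence both estimates hold for $W$, with
\[
\cI(\bgam)=\int_{\RR^8}W(\x)w_4(\z_4)e(\gamma_1F_1+\gamma_2F_2)\dd\x\dd\z_4.
\]
As $\cI$ is integrable, Fourier inversion shows that its integral is
\[
\sigma_\infty=\lim_{\eta\to0}\frac1{(2\eta)^2}\int_{|F_1|,|F_2|\leq\eta}W(\x)\dd\x\dd\z_4.
\]
Next, $\cG(\brho)$ is the mean value over $\ZZ^8$ of the function that equals $e(\rho_1F_1+\rho_2F_2)$ when $|\z_4|^2$ is odd and vanishes otherwise. The Chinese remainder theorem and \eqref{eq:conv} therefore give $\sum_{\brho}\cG(\brho)=\prod_p\sigma_p$, where
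\[
\sigma_p=\lim_{j\to\infty}p^{-6j}\#\{(\x,\z_4)\md{p^j}:F_1\equiv F_2\equiv0\md{p^j}\}=1+O(p^{-2}).
\]
For $p=2$ the count is restricted to odd $|\z_4|^2$.

A solution of $F_1=F_2=0$ is non-singular whenever two of the $\z_i$ are non-zero, because the $\ell_i$ are pairwise independent. Over a field in which $-1$ is not a square, the relation $\sum_i|\z_i|^2\ell_i=0$ shows that every non-zero solution has this property. This covers $\RR$, $\QQ_2$, and $\QQ_p$ for $p\equiv3\md4$. When $p\equiv1\md4$ we may take $\z_i=(1,\sqrt{-1})$ for all $i$. Under conditions (i)--(iii), Hensel's lemma and the implicit function theorem now show that every $\sigma_p$ and $\sigma_\infty$ is positive. This proves Theorem \ref{t:main}, subject to Lemma \ref{l:key}.

\section{Analysis of $\cR_d(w)$}\label{s:R}

We deduce Lemma \ref{l:key} from the following bilinear estimate, whose proof occupies \S\ref{s:K}.

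\begin{lemma}\label{l:bilinear}
Let $d,q,k$ be positive integers with $k\mid d$, and put $K=qk$. Let $\cC\subset\{1,\ldots,d\}$. For each $c\in\cC$ choose an integer $x_c$ coprime to $q$, and put
\[
\cK_c(n)=\sideset{}{^*}\sum_{\substack{x\md K\\x\equiv x_c\md q}}e_K(c\overline{x}+nx).
\]
If $(b_n)$ is supported on an interval of length $M\geq d$, then
\[
\sum_{c\in\cC}\Big|\sum_nb_n\cK_c(n)\Big|\ll d^\ve(Md)^{1/2}d_0^{1/4}(q,d)^{1/4}|\cC|^{3/4}\Big(\sum_n|b_n|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:key}]
We must bound $\sum_c|\theta_w^\flat(t_c;c,d)|$ for arbitrary real numbers $t_1,\ldots,t_d$. Put $Q=B/\sqrt d$, and note that $Q>2P$. Applying Dirichlet's theorem to $dt_c$, we write
\[
t_c=\frac{a_c}{q_cd}+\lambda_c,\qquad(a_c,q_c)=1,\quad q_c\leq Q,\quad|\lambda_c|\leq\frac1{q_cdQ}=\frac Q{q_cB^2}.
\]

For the moment we fix $c$ and omit it from the subscripts. We have $t+j/d=A/K+\lambda$, where $A/K$ is $(a+jq)/(qd)$ in lowest terms. As $j$ runs modulo $d$, these fractions run modulo $1$ over those with
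\[
K=qk,\qquad k\mid d,\qquad(d/k,q)=1,\qquad(A,K)=1,\qquad(d/k)A\equiv a\md q.
\]
Moreover $e_d(-cj)=e_{qd}(ac)e_K(-cA)$. Hence
\begin{equation}\label{eq:split}
|\theta_w^\flat(t;c,d)|\leq\frac1d\sum_{\substack{k\mid d\\(d/k,q)=1}}\Bigg|\sideset{}{^*}\sum_{\substack{A\md K\\(d/k)A\equiv a\md q}}e_K(-cA)\,\theta_w^\flat\left(\frac AK+\lambda\right)\Bigg|.
\end{equation}

The restriction to the minor arcs does not depend on $A$. Indeed, we claim that $H(A/K+\lambda)\leq P$ if and only if $K(1+B^2|\lambda|)\leq P$. One direction is trivial. For the other, suppose that $A/K+\lambda=A'/K'+\lambda'$ with $K'(1+B^2|\lambda'|)\leq P$. Then
\[
\left|\frac{dA}K-\frac{dA'}{K'}\right|\leq\frac1{qQ}+\frac P{K'Q^2}\leq\frac{2P}Q\cdot\frac1{qK'}<\frac1{qK'}.
\]
The denominator of $dA/K$ divides $q$, so $A/K=A'/K'$. Thus $\lambda=\lambda'$ and $K\leq K'$, which proves the claim.

In \eqref{eq:split} we may therefore keep only those $k$ with $K(1+B^2|\lambda|)>P$, and for these we have
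\[
\theta_w^\flat(A/K+\lambda)=B^2g(A/K)I_w(B^2\lambda)+E_w(A/K,\lambda).
\]
The first term is $O(B^2/P)$. It is constant in the sum over $A$, because $g(A/K)$ depends on $A$ only modulo $(4,K)$, and $(4,K)$ divides $q$ since $d$ is odd. We detect the condition $(A,k)=1$ by M\"obius inversion. This expresses $\sum^*_Ae_K(-cA)$ in terms of at most $\tau(d)$ sums, each over a single class modulo $qk'$ for some $k'\mid k$. Such a sum has $k/k'$ terms and vanishes unless $k/k'$ divides $c$. Hence $\sum^*_Ae_K(-cA)\ll\tau(d)(c,d)$. Since
\begin{equation}\label{eq:gcd}
\sum_{c\md d}(c,d)\leq d\,\tau(d),
\end{equation}
the first term contributes $O(B^{2+\ve}/P)=O(B^{15/8+\ve})$ to $\cR_d(w)$.

It remains to deal with $E_w$. Fix $k\mid d$. For those $c$ with $(d/k,q_c)=1$, put
\[
U_{c,w}(\lambda)=\frac1d\sideset{}{^*}\sum_{\substack{A\md{q_ck}\\(d/k)A\equiv a_c\md{q_c}}}e_{q_ck}(-cA)\,E_w\left(\frac A{q_ck},\lambda\right).
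\]
We will be done if we can show that
\begin{equation}\label{eq:goal}
\sum_c|U_{c,w}(\lambda_c)|\ll d_0^{1/4}B^{15/8+\ve}.
\end{equation}

Partition these $c$ into sets $\cC$ according to the values of $q=q_c$ and $l=\lfloor B^2\lambda_c\rfloor$. There are $O(Q/q)$ sets for each $q\leq Q$. Fix one of them, and let $J=[l/B^2,(l+1)/B^2]$. For $\lambda\in J$ we have
\[
qk(1+B^2|\lambda|)\leq k(2q+Q)\leq3B\sqrt d.
\]
Lemma \ref{l:poisson} thus provides a sequence $(b_n)$, \emph{the same for all $c\in\cC$}, which is supported on four intervals of length $M=9dB^\ve$. On substituting $x=-\overline{A}$, we see that
\[
U_{c,w}(\lambda)=\frac1d\sum_nb_n\cK_c(n)+O(B^{-10}),
\]
where $x_c\equiv-(d/k)\overline{a_c}\md q$. By Lemma \ref{l:bilinear},
\begin{equation}\label{eq:cell}
\sum_{c\in\cC}|U_{c,w}(\lambda)|\ll B^{1+\ve}d_0^{1/4}(q,d)^{1/4}|\cC|^{3/4},
\end{equation}
uniformly for $\lambda\in J$.

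To replace $\lambda$ by $\lambda_c$, note that $U_{c,w}'=2\pi iB^2U_{c,\widetilde w}$, where $\widetilde w(\y)=|\y|^2w(\y)$. As in Gallagher's proof of the large sieve, it follows that
\[
|U_{c,w}(\lambda_c)|\leq B^2\int_J\left(|U_{c,w}(\lambda)|+2\pi|U_{c,\widetilde w}(\lambda)|\right)\dd\lambda.
\]
Applying \eqref{eq:cell} to $w$ and $\widetilde w$, we obtain the same bound for $\sum_{c\in\cC}|U_{c,w}(\lambda_c)|$. Finally, $\sum_{\cC}|\cC|\leq d$, and so H\"older's inequality gives
\[
\sum_{\cC}(q,d)^{1/4}|\cC|^{3/4}\ll d^{3/4}\Bigg(\sum_{q\leq Q}\frac{Q\,(q,d)}q\Bigg)^{1/4}\ll d^{3/4}Q^{1/4}B^\ve=d^{5/8}B^{1/4+\ve}.
\]
Since $d\ll B$, this proves \eqref{eq:goal}.
\end{proof}

\section{Analysis of $\cK_c(n)$}\label{s:K}

We shall use Weil's bound \cite{Weil}, which states that
\begin{equation}\label{eq:weil}
\Bigg|\sideset{}{^*}\sum_{y\md p}e_p(my+n\overline{y})\Bigg|\leq2\sqrt p
\end{equation}
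for any prime $p$ that does not divide both $m$ and $n$.

\begin{proof}[Proof of Lemma \ref{l:bilinear}]
Let $n_0$ be a point of the interval that supports $(b_n)$, and let $\psi(y)=y^{-2}\sin^2(\pi y/2)$. Then $\psi\geq1$ on $[-1,1]$, and $\widehat\psi$ is continuous and vanishes outside $(-\frac12,\frac12)$. For suitable $\eta_c$ of modulus $1$, the sum to be estimated equals $\sum_nb_n\sum_c\eta_c\cK_c(n)$. By Cauchy's inequality its square is at most $\Sigma\sum_n|b_n|^2$, where
\[
\Sigma=\sum_{n\in\ZZ}\psi\left(\frac{n-n_0}M\right)\Big|\sum_{c\in\cC}\eta_c\cK_c(n)\Big|^2.
\]

We expand the square, writing $x$ for the variable in $\cK_c(n)$ and $x+h$ for the variable in the conjugate of $\cK_{c'}(n)$. By Poisson summation, the sum of $\psi((n-n_0)/M)e_K(-nh)$ over $n$ is $O(M)$, and it vanishes unless $\|h/K\|<1/(2M)$. We may therefore take $|h|<K/(2M)\leq q/2$. But also $h\equiv x_{c'}-x_c\md q$, so at most one $h$ survives for each pair $c,c'$. Hence
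\[
\Sigma\ll M\sum_{c,c'\in\cC}\max_h|T(c,c',h)|,
\]
where
\[
T(c,c',h)=\sum_{\substack{x\md K,\ x\equiv x_c\md q\\(x(x+h),K)=1}}e_K\left(c\overline{x}-c'\,\overline{x+h}\right).
\]

Let $k_1$ be the product of the primes $p$ with $p\,\|\,k$ and $p\nmid q(c-c')$. Then
\[
k/k_1\leq d_0\,(q,d)\,(c-c',d).
\]
By the Chinese remainder theorem, $T(c,c',h)$ is the product of a sum modulo $K/k_1$ and of one sum modulo $p$ for each $p\mid k_1$. The first has at most $k/k_1$ terms, and we bound it trivially. The others have the shape
\[
T_p=\sum_{\substack{x\md p\\p\nmid x(x+h)}}e_p\left(s\left(c\overline{x}-c'\,\overline{x+h}\right)\right),\qquad p\nmid s(c-c').
\]
If $p\mid h$ then $T_p=-1$. Otherwise $y=1+h\overline{x}$ runs over the classes other than $0$ and $1$, and
\[
c\overline{x}-c'\,\overline{x+h}\equiv\overline{h}\left(cy+c'\overline{y}-c-c'\right)\md p.
\]
Thus $|T_p|\leq2\sqrt p+1$ by \eqref{eq:weil}. It follows that
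\[
T(c,c',h)\ll d^\ve k^{1/2}(k/k_1)^{1/2}\ll d^{1/2+\ve}d_0^{1/2}(q,d)^{1/2}(c-c',d)^{1/2}.
\]
For each $c$, Cauchy's inequality and \eqref{eq:gcd} give $\sum_{c'\in\cC}(c-c',d)^{1/2}\leq(|\cC|\,d\,\tau(d))^{1/2}$. We conclude that
\[
\Sigma\ll Md^{1+\ve}d_0^{1/2}(q,d)^{1/2}|\cC|^{3/2},
\]
which proves the lemma and completes the proof of Theorem \ref{t:main}.
\end{proof}

\end{document}
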